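\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title[The weighted central limit theorem]{A short proof of the weighted central limit theorem for $\log|\zeta(1/2+it)|$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fazzari proved, assuming the Riemann Hypothesis, that $\log|\zeta(1/2+it)|$ is asymptotically normal, with mean $\log\log T$ and variance $\frac12\log\log T$, when $t\in[T,2T]$ is sampled with weight $|\zeta(1/2+it)|^2$. We deduce this unconditionally from the approximate functional equation and the mean value theorem for Dirichlet polynomials. The proof uses neither the zeros of $\zeta$ nor its twisted moments.
\end{abstract}

\maketitle

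\section{Introduction and statement of the main results}

Selberg's central limit theorem \cite{Sel} says that, for $t$ uniform in $[T,2T]$, the variable $\log|\zeta(1/2+it)|$ is asymptotically normal with mean $0$ and variance $\frac12\log\log T$. A short proof was found by Radziwi{\l}{\l} and Soundararajan \cite{RS}. The Gaussian tail persists well beyond the standard deviation: after work of Radziwi{\l}{\l} \cite{Radz}, Hagen and Heap \cite{HH} obtained it for all deviations $o(\log\log T)$. For deviations $\alpha\log\log T$ with $0<\alpha<2$, Arguin and Bailey \cite{AB} proved an upper bound of Gaussian size.

Deviations of size $\log\log T$ become typical if $t$ is sampled instead from the probability measure $\mu$ on $[T,2T]$ which is proportional to $|\zeta(1/2+it)|^2dt$.

\begin{thm}\label{thm}
For every fixed real $V$, as $T\to\infty$,
$$
\mu\Bigg\{t:\ \frac{\log|\zeta(1/2+it)|-\log\log T}{\sqrt{\frac12\log\log T}}\geq V\Bigg\}\longrightarrow\int_V^\infty e^{-y^2/2}\,\frac{dy}{\sqrt{2\pi}}.
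$$
\end{thm}

Under the Riemann Hypothesis this is due to Fazzari \cite{F1}; see \cite{F2} for other weights. His proof rests on the Selberg--Tsang formula for $\log\zeta$ in terms of primes and zeros, Gonek's mean value over the zeros, the twisted second moment of $\zeta$, and a long combinatorial evaluation of centred moments. The proof below needs none of these and is unconditional. Fazzari also obtains the convergence of all moments, and we recover this in Section \ref{moments}.

We compare $\zeta$ with a short sum over smooth numbers. Put
$$
L=\log\log T,\qquad H=\lfloor\exp(L^{1/4})\rfloor,\qquad K=H^3,\qquad x=T^{1/H^4}.
$$
All that matters about $H$ is that it outgrows every power of $L$, while $\log H=o(\sqrt L)$. Call a positive integer \emph{smooth} if all its prime factors are $\leq x$, and \emph{rough} if all of them are $>x$. Let $\mathcal S$ be the set of smooth $n$ with $\Omega(n)<K$, where $\Omega$ counts prime factors with multiplicity, and let
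$$
A(s)=\sum_{n\in\mathcal S}n^{-s}.
$$
A function of $s$ written without its argument is evaluated at $s=1/2+it$.

\begin{prop}\label{prop1}
We have $\mu\{t:\ |A|<|\zeta|\leq H^7|A|\}=1-O(1/H)$.
\end{prop}

The lower bound here is almost free, because the weight is small wherever $\zeta$ is small. For the upper bound we replace the sum in the approximate functional equation by $A$ times a sum over rough numbers. That sum is shorter than $\sqrt T$, so the mean value theorem applies to its square.

\begin{prop}\label{prop2}
Let $Y=(\log|A|-L)/\sqrt{L/2}$. For every fixed real $u$,
$$
\int e^{iuY}d\mu\longrightarrow e^{-u^2/2}\qquad(T\to\infty).
$$
\end{prop}

(We ignore the finitely many $t\in[T,2T]$ at which $A$ or $\zeta$ vanishes.) By L\'evy's continuity theorem, the law of $Y$ under $\mu$ tends to the standard normal law. By Proposition \ref{prop1}, outside a set of $\mu$-measure $o(1)$ we have
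$$
0<\log|\zeta|-\log|A|\leq7\log H=o(\sqrt L).
$$
Theorem \ref{thm} follows.

The devices we use have appeared before; our contribution is to combine them into a proof of this theorem. The closest source is Harper \cite{Har}. In his study of $\zeta$ on short intervals he approximates $\zeta$ by a smooth sum times a rough sum, and exploits the fourth moment of a rough sum shorter than $\sqrt T$. Lemma \ref{factor} is a version of his approximation. The idea of letting the weight dispose of small values, while a higher moment controls large ones, is in the work of Bui, Evans, Lester and Pratt \cite{BELP} on Dirichlet $L$-functions. They remark that a mollified quadratic weight could be handled with the twisted fourth moment, an input which we avoid. Truncating powers of an Euler product according to $\Omega(n)$, on a set where the prime sum is not too large, follows \cite{Radz}, \cite{RS} and Heap \cite{Heap}.

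\section{Proof of Proposition \ref{prop1}}

Write $\langle f\rangle=\frac1T\int_T^{2T}f\,dt$ and $\|f\|^2=\langle|f|^2\rangle$. Apart from Mertens' estimate $\sum_{p\leq y}1/p=\log\log y+O(1)$, we need two classical tools. The first is the mean value theorem \cite[Corollary 3]{MV}, which we state in polarized form: if $D=\sum_{n\leq N}a(n)n^{-s}$ and $\widetilde D=\sum_{n\leq N}b(n)n^{-s}$, then
\begin{equation}\label{mvt}
\Big\langle D\,\overline{\widetilde D}\Big\rangle=\sum_{n\leq N}\frac{a(n)\overline{b(n)}}{n}+O\bigg(\frac NT\sum_{n\leq N}\frac{|a(n)|^2+|b(n)|^2}{n}\bigg).
\end{equation}
The second is the pair of Hardy--Littlewood approximations \cite[Theorems 4.11 and 4.13]{Tit}, which for $T\leq t\leq2T$ give
\begin{equation}\label{afe}
\zeta=\sum_{n\leq T}n^{-s}+O(1),\qquad|\zeta|\leq2\,\bigg|\sum_{n\leq\sqrt{t/2\pi}}n^{-s}\bigg|+O(1).
\end{equation}

Let $F(s)=\prod_{p\leq x}(1-p^{-s})^{-1}$, so that $A(1)\leq F(1)\asymp\log x=H^{-4}\log T$. With $d$ the divisor function, Rankin's trick gives
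\begin{equation}\label{rankin}
\sum_{\substack{n\text{ smooth}\\ \Omega(n)\geq K}}\frac{d(n)^2}{n}\leq\Big(\frac34\Big)^K\prod_{p\leq x}\sum_{j\geq0}(j+1)^2\Big(\frac4{3p}\Big)^j=\Big(\frac34\Big)^Ke^{O(L)}\ll\frac1H.
\end{equation}
For $\alpha\in\{1/2,1\}$ define
$$
D_\alpha(s)=\sum_{n\leq T^\alpha}n^{-s},\qquad R_\alpha(s)=\sum_{\substack{r\leq T^{\alpha-2/H}\\ r\text{ rough}}}r^{-s}.
$$

\begin{lemma}\label{factor}
For $\alpha\in\{1/2,1\}$ we have
$$
A(1)R_\alpha(1)=\big(\alpha+O(1/H)\big)\log T,\qquad\|D_\alpha-AR_\alpha\|^2\ll H^{-1}\log T.
$$
\end{lemma}

\begin{proof}
Every positive integer is uniquely a smooth number times a rough number, and the elements of $\mathcal S$ are at most $x^K=T^{1/H}$. Hence $AR_\alpha$ is a subsum of $D_\alpha$, of length at most $T^{\alpha-1/H}$. The coefficients of $D_\alpha-AR_\alpha$ are thus $0$ or $1$. It follows that $A(1)R_\alpha(1)\leq D_\alpha(1)=\alpha\log T+O(1)$ and, by \eqref{mvt}, that
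$$
\|D_\alpha-AR_\alpha\|^2\ll D_\alpha(1)-A(1)R_\alpha(1).
$$
The same factorization shows that
$$
F(1)R_\alpha(1)\geq\sum_{n\leq T^{\alpha-2/H}}\frac1n\geq\Big(\alpha-\frac2H\Big)\log T.
$$
Since $F(1)-A(1)\ll1/H$ by \eqref{rankin}, and $R_\alpha(1)\ll\log T$, both claims follow.
\end{proof}

Taking $\alpha=1$, and using \eqref{mvt} and the first part of \eqref{afe}, we obtain
\begin{equation}\label{long}
\|\zeta-AR_1\|^2\ll H^{-1}\log T,\qquad\|\zeta\|^2\sim\|AR_1\|^2\sim\log T.
\end{equation}
The second sum in \eqref{afe} is $D_{1/2}-\Delta$, where $\Delta=\sum_{\sqrt{t/2\pi}<n\leq\sqrt T}n^{-s}$. When $\|\Delta\|^2$ is expanded, each pair $m,n\in(\sqrt{T/2\pi},\sqrt T\,]$ is integrated over a subinterval of $[T,2T]$. In this range $\sqrt{mn}\,|\log(m/n)|\gg|m-n|$, and there are at most $T$ pairs, so
$$
\|\Delta\|^2\ll\sum_n\frac1n+\frac1T\sum_{m\neq n}\frac1{\sqrt{mn}\,|\log(m/n)|}\ll1.
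$$
The lemma with $\alpha=1/2$ therefore provides a function $E\geq0$ with
\begin{equation}\label{short}
|\zeta|\leq2|AR_{1/2}|+E,\qquad\|E\|^2\ll H^{-1}\log T.
\end{equation}

We can now prove the proposition. For the small values, \eqref{mvt} and \eqref{long} give
$$
\mu\{|\zeta|\leq|A|\}\leq\frac{\|A\|^2}{\|\zeta\|^2}\ll\frac{A(1)}{\log T}\ll H^{-4}.
$$
For the large values, suppose that $|\zeta|>H^7|A|$. Inserting the inequality $2|R_{1/2}|\leq\frac12H^7+2H^{-7}|R_{1/2}|^2$ into \eqref{short}, we get
$$
|\zeta|\leq\tfrac12|\zeta|+2H^{-7}|AR_{1/2}^2|+E,
$$
and so $|\zeta|\leq4H^{-7}|AR_{1/2}^2|+2E$. The Dirichlet polynomial $AR_{1/2}^2$ has length at most $T$. Its coefficient at $nr$, with $n\in\mathcal S$ and $r$ rough, lies between $0$ and $d(r)$. By \eqref{mvt},
$$
\|AR_{1/2}^2\|^2\ll A(1)\prod_{x<p\leq T}\Big(1+\frac4p+O\Big(\frac1{p^2}\Big)\Big)\ll\log x\,\Big(\frac{\log T}{\log x}\Big)^4=H^{12}\log T.
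$$
Consequently
$$
\mu\{|\zeta|>H^7|A|\}\ll\frac{H^{-14}\|AR_{1/2}^2\|^2+\|E\|^2}{\log T}\ll\frac1H,
$$
and Proposition \ref{prop1} is proved. \qed

\section{Proof of Proposition \ref{prop2}}

\subsection{Sketch of the proof}
From now on $R=R_1$. By \eqref{long} the weight $|\zeta|^2$ may be replaced by $|AR|^2$. The characteristic function of $\log|A|$ at $2v$ is then proportional to $\langle|A|^{2z}|R|^2\rangle$, with $z=1+iv$. Now $A$ is a truncation of the Euler product $F$, and $F^z$ can be truncated in the same way. So this average is essentially an inner product of two Dirichlet polynomials, which \eqref{mvt} evaluates as $(\log T)^{z^2}=e^{2ivL-v^2L}\log T$. The exponent displays the mean $L$ and the variance $L/2$.

\subsection{Proof of Proposition \ref{prop2}}
Let $d_z$ be the multiplicative function defined by $(1-y)^{-z}=\sum_{j\geq0}d_z(p^j)y^j$. Then $d_1=1$, $d_z(p)=z$, and $|d_z(n)|\leq d(n)$ for $|z|\leq2$. Put
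$$
A_z=\sum_{n\in\mathcal S}d_z(n)n^{-s},\qquad F^z=\exp\Big(-z\sum_{p\leq x}\log(1-p^{-s})\Big),\qquad P=\sum_{p\leq x}p^{-s},
$$
with principal logarithms, so that $A_1=A$. Let $G=\{t\in[T,2T]:|P|\leq H^2\}$, and let $G^c$ be its complement in $[T,2T]$.

\begin{lemma}\label{powers}
Fix $C>0$. Uniformly for complex $z,w$ with $|z-1|,|w-1|\leq C/\sqrt L$, we have
\begin{itemize}
\item[(a)] $\langle A_z\overline{A_w}\,|R|^2\rangle\sim(\log T)^{z\bar w}$;
\item[(b)] $\|\mathbf 1_{G^c}A_zR\|^2\ll(L/H)(\log T)^{|z|^2}$;
\item[(c)] $A_z\sim F^z$, uniformly for $t\in G$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Schwarz's lemma on the disc $|z-1|\leq1$ gives $|d_z(p^j)-1|\leq(j+2)|z-1|$. Using this for $j\geq2$, we find
$$
\sum_{j\geq0}\frac{d_z(p^j)\overline{d_w(p^j)}}{p^j}=\Big(1-\frac1p\Big)^{-1}\exp\bigg(\frac{z\bar w-1}{p}+O\Big(\frac1{p^2\sqrt L}\Big)\bigg).
$$
Multiply over $p\leq x$, noting that $z\bar w-1\ll1/\sqrt L$ and $\sum_{p\leq x}1/p=L+o(\sqrt L)$. The product is asymptotic to $F(1)(\log T)^{z\bar w-1}$, which has modulus $e^{L+O(\sqrt L)}$. By \eqref{rankin} the terms with $\Omega(n)\geq K$ are therefore negligible. Since $F(1)R(1)\sim A(1)R(1)\sim\log T$, we get
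\begin{equation}\label{diag}
R(1)\sum_{n\in\mathcal S}\frac{d_z(n)\overline{d_w(n)}}{n}\sim(\log T)^{z\bar w}.
\end{equation}
The left side is the main term of \eqref{mvt} for the polynomials $A_zR$ and $A_wR$. These have length at most $T^{1-1/H}$. By \eqref{diag} for the pairs $(z,z)$ and $(w,w)$, the error term is $O(T^{-1/H}\log^2T)=o(1)$.

(b) The polynomial $PA_z$ is supported on smooth $m$ with $\Omega(m)\leq K$, so $PA_zR$ has length at most $T$. The coefficient of $PA_z$ at $m$ is the sum of $d_z(n)$ over the factorizations $m=pn$ with $n\in\mathcal S$, and there are at most $K$ of these. By \eqref{mvt}, Cauchy--Schwarz and \eqref{diag},
$$
\|PA_zR\|^2\ll R(1)\,K\sum_{p\leq x}\frac1p\sum_{n\in\mathcal S}\frac{|d_z(n)|^2}{n}\ll H^3L(\log T)^{|z|^2}.
$$
The claim follows because $|P|^2>H^4$ on $G^c$.

(c) Fix $t\in G$. For $|y|<\sqrt2$ consider
$$
g(y)=\exp\Big(-z\sum_{p\leq x}\log(1-yp^{-s})\Big)=\sum_{n\text{ smooth}}d_z(n)n^{-s}y^{\Omega(n)}.
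$$
Then $g(1)=F^z$, and $A_z$ is the sum of the Taylor coefficients of $g$ of degree less than $K$. For $|y|\leq4/3$ the exponent is $zyP+O(L)=O(H^2)$. In particular $|F^z|=e^{O(H^2)}$, and Cauchy's estimate on the circle $|y|=4/3$ gives $|F^z-A_z|\leq(3/4)^Ke^{O(H^2)}$. As $K=H^3$, this is $o(|F^z|)$.
\end{proof}

To prove the proposition, take $v=u/\sqrt{2L}$ and $z=1+iv$. Then
$$
e^{iuY}=(|A|/\log T)^{2iv},\qquad(\log T)^{|z|^2}=e^{u^2/2}\log T.
$$
By \eqref{long} and Cauchy--Schwarz, the mean of $\big||\zeta|^2-|AR|^2\big|$ is $o(\log T)$. Hence
$$
\big\langle|A|^{2iv}|\zeta|^2\big\rangle=\big\langle|A|^{2z}|R|^2\big\rangle+o(\log T).
$$
We now replace $|A|^{2z}$ by $A_z\overline{A_{\bar z}}$, applying Lemma \ref{powers} at the three points $1,z,\bar z$. On $G$, part (c) gives
$$
A_z\overline{A_{\bar z}}\sim F^z\overline{F^{\bar z}}=|F|^{2z}\sim|A|^{2z},
$$
so the replacement costs $o(\|AR\|^2)=o(\log T)$. On $G^c$, both expressions contribute $O(LH^{-1}\log T)$, by part (b) and Cauchy--Schwarz. Part (a) then yields
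$$
\big\langle|A|^{2iv}|\zeta|^2\big\rangle=\big\langle A_z\overline{A_{\bar z}}\,|R|^2\big\rangle+o(\log T)=(\log T)^{z^2}+o(\log T).
$$
Dividing by $(\log T)^{2iv}\|\zeta\|^2$, we conclude that
$$
\int e^{iuY}d\mu=(\log T)^{-v^2}+o(1)=e^{-u^2/2}+o(1).
$$
This proves Proposition \ref{prop2}, and with it Theorem \ref{thm}. \qed

\subsection{Convergence of the moments}\label{moments}
This subsection is not needed for Theorem \ref{thm}. We show that every moment of $X=(\log|\zeta|-L)/\sqrt{L/2}$ under $\mu$ tends to the corresponding standard Gaussian moment. By the theorem and uniform integrability, it suffices to prove that $\int|X|^kd\mu\ll_k1$ for each positive integer $k$.

Let $U$ be the set of $t\in G$ with $|A|<|\zeta|\leq H^7|A|$ and $|\zeta|\leq2|AR|$. Where the last inequality fails we have $|\zeta|\leq2|\zeta-AR|$. So Proposition \ref{prop1}, \eqref{long} and Lemma \ref{powers}(b) with $z=1$ give $\mu(U^c)\ll L/H$.

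On $U$ we have $X=Y+o(1)$. With $z=1\pm1/\sqrt{2L}$ we have $e^{\pm Y}=(|A|/\log T)^{2z-2}$, and parts (c) and (a) of Lemma \ref{powers} give
$$
\int_Ue^{\pm X}d\mu\ll(\log T)^{1-2z}\|A_zR\|^2\ll(\log T)^{(z-1)^2}\ll1.
$$
Thus $\int_U|X|^kd\mu\ll_k1$.

On $U^c$ a crude bound is enough. Separating the ranges $y\leq1$, $1<y\leq(\log T)^{3/2}$ and $y>(\log T)^{3/2}$ shows that
$$
y^2|\log y|^{2k}\ll_k1+L^{2k}\big(y^2+y^4(\log T)^{-3}\big)\qquad(y>0).
$$
Take $y=|\zeta|$ and use the classical bound $\langle|\zeta|^4\rangle\ll(\log T)^4$ \cite[\S7.6]{Tit}. This gives $\int X^{2k}d\mu\ll_kL^k$. By Cauchy--Schwarz, $\int_{U^c}|X|^kd\mu\ll_k(L^{k+1}/H)^{1/2}=o(1)$, as required.

\end{document}
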